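\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\Sp}{\mathcal{S}^+}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Inte}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The exact range of the Markus-Neumann theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Markus-Neumann theorem, as corrected by Esp\'in Buend\'ia and Jim\'enez L\'opez \cite{EJ}, classifies by their separator configurations the continuous surface flows whose essential singular points form a discrete set.

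We determine exactly which flows can be recovered from this invariant. A flow on an arbitrary surface is determined by its separator configuration if and only if no nondegenerate continuum of singular points is a limit of arcs of non-separator orbits. When there is such a continuum, the configuration is shared by $2^{\aleph_0}$ pairwise inequivalent flows. We also prove the classification theorem with ``totally disconnected'' in place of ``discrete'', and in fact under a weaker hypothesis.
\end{abstract}

\section{The range of the Markus-Neumann theorem}

Markus \cite{Ma} and Neumann \cite{Ne} proposed to classify surface flows by a part of their phase portraits: the separatrices, together with one orbit from each complementary region. Esp\'in Buend\'ia and Jim\'enez L\'opez \cite{EJ} discovered that the original notion of separatrix is too narrow for this purpose. They replaced it by the notion of separator and obtained the classification for flows with a discrete set of essential singular points (Theorem~\ref{old} below). They also found two inequivalent plane flows, each with a circle of singular points, having the same separator configuration. Thus some hypothesis is unavoidable. Yokoyama \cite[Problem~1]{Yo} has asked for a justification of the Markus-Neumann theorem under as few conditions as possible, and has shown that the orbit complex is a complete invariant for flows of finite type on compact orientable surfaces. As far as we know, Theorem~\ref{old} is still the most general result on separator configurations. Our purpose is to replace its hypothesis by a necessary and sufficient condition.

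We first fix the terminology; see \cite{ABZ} for background. A \emph{surface} $M$ is a connected metrizable $2$-manifold without boundary, possibly noncompact or nonorientable. We fix a distance $d$ on its one-point compactification $M_\infty$. Limits of compact sets are taken in the Hausdorff metric. Flows are only assumed to be continuous. We write $\varphi(p)$, $\alpha(p)$ and $\omega(p)$ for the orbit of $p$ and its limit sets in $M$, and $\Sing(\Phi)$ for the set of singular points of the flow $\Phi$. Two flows are \emph{equivalent} if some homeomorphism takes the oriented orbits of one onto those of the other.

A connected open invariant set is a \emph{strip}, \emph{radial}, \emph{annular} or \emph{toral} region if the flow on it is equivalent to the translation along the first factor of $\R\times\R$, $\R\times\mathbb{S}^1$, $\mathbb{S}^1\times\R$ or $\mathbb{S}^1\times\mathbb{S}^1$, respectively. A \emph{closed strip} is the image of an embedding of $\R\times[0,1]$ taking oriented horizontal lines onto oriented orbits. If $S$ is a closed strip or a radial region, then $\omega(S)$ is the set of limits in $M$ of sequences in $S$ whose first coordinate tends to $+\infty$. The set $\alpha(S)$ is defined in the same way with $-\infty$. The following is a rewording of \cite[Definition~2.2]{EJ}.

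\begin{definition}
An orbit is \emph{fine} if it lies in an annular region, or in the interior of a closed strip $S$ such that $\alpha(q)=\alpha(S)$ and $\omega(q)=\omega(S)$ for all $q\in S$. The remaining orbits are the \emph{separators}.
\end{definition}

The union $\Sep$ of the separators is closed and contains $\Sing(\Phi)$. The components of $M\setminus\Sep$ are the \emph{standard regions}, and each of them is a strip, radial, annular or toral region (\cite{Ne}, \cite[Section~3]{EJ}). All orbits of a strip or radial standard region $\Omega$ have the same $\omega$-limit set, and it is contained in $\Sep$. By compactness, this set equals $\omega(S)$ for every closed strip $S\subset\Omega$, and it equals $\omega(\Omega)$ in the radial case. The same holds for $\alpha$-limit sets.

A \emph{separator configuration} $\Sp$ consists of $\Sep$ and one \emph{representative} orbit from each standard region. It is a closed set. Two configurations are \emph{equivalent} if a homeomorphism of $M$ takes separators onto separators and representative orbits onto representative orbits, preserving directions. (The distinction between the two kinds of orbits is tacit in \cite{EJ}, where it is used to identify the regions of the two flows.) When the identity is such a homeomorphism, the flows have \emph{the same} configuration.

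Finally, a singular point is \emph{essential} unless the flow is locally equivalent there to the flow of one of the fields $(|x|,0)$, $(\pm x,0)$, $(|y|,0)$, $(y,0)$ at the origin.

\begin{theorem}[{\cite[Theorem~2.5]{EJ}}]\label{old}
Two flows on $M$ with discrete sets of essential singular points are equivalent if and only if they have equivalent separator configurations.
\end{theorem}

We say that a continuum is \emph{traced} by $\Phi$ if it has more than one point and is the limit of a sequence of arcs, each contained in a fine orbit of $\Phi$. Our main result is the following dichotomy.

\begin{theorem}\label{main}
Let $\Phi$ be any flow on a surface $M$, and let $\Sp$ be any separator configuration for $\Phi$.
\begin{itemize}
\item[(a)] If $\Phi$ traces no continuum of singular points, then every flow with a separator configuration equivalent to $\Sp$ is equivalent to $\Phi$.
\item[(b)] If $\Phi$ traces some continuum of singular points, then there are $2^{\aleph_0}$ pairwise inequivalent flows on $M$ having $\Sp$ as a separator configuration.
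\end{itemize}
\end{theorem}

Case (b) occurs even for the linear field $(y,0)$, which is covered by Theorem~\ref{old}. There is no conflict, since Theorem~\ref{old} restricts both flows, while in Theorem~\ref{main} the second flow is arbitrary. If both flows are restricted, then many singular continua can be tolerated.

\begin{definition}
A \emph{box} for $\Phi$ is an open set, identified by a homeomorphism with $(-1,1)^2$, in which every horizontal segment that meets a fine orbit is contained in that orbit. A point is \emph{flat} if it belongs to some box. The closed set of non-flat points is denoted by $W(\Phi)$.
\end{definition}

\begin{remark}\label{flat}
Suppose that near $p$ the flow is locally equivalent to that of a field $(\rho(x,y),0)$, where $\rho$ is any Lipschitz function. Then $p$ is flat. Indeed, a regular orbit which meets a horizontal segment without containing it converges, in one time direction, to a point of that segment. At most two regular orbits converge to this point, whereas a fine orbit shares its limit sets with infinitely many. In particular regular points, which have flow boxes, are flat, and $W(\Phi)$ consists of essential singular points.
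\end{remark}

\begin{theorem}\label{two}
Let $\Phi_1$ and $\Phi_2$ be flows on $M$, and assume that $\Phi_i$ traces no continuum contained in $W(\Phi_i)$, $i=1,2$. Then $\Phi_1$ and $\Phi_2$ are equivalent if and only if they have equivalent separator configurations.
\end{theorem}

By Remark~\ref{flat}, this has the following consequence.

\begin{corollary}
Two flows on $M$ with totally disconnected sets of essential singular points are equivalent if and only if they have equivalent separator configurations.
\end{corollary}

The same remark shows that Theorem~\ref{two} applies to flows generated by fields $\rho X$, where $X$ is a smooth field with a totally disconnected set of zeros and $\rho$ is an arbitrary smooth function.

Our proofs do not use Theorem~\ref{old}. Like Markus and Neumann, we extend the identity from $\Sp$ to each complementary region. The difference is that we compare every flow with a single model, built from $\Sp$ by conformal mappings. (The use of conformal structures to represent families of curves goes back at least to Kaplan \cite{Ka}.) The model serves for both halves of Theorem~\ref{main}. Proposition~\ref{key} and its proof are adapted from \cite[Proposition~3.1]{EJ}, and the zigzags of Section~\ref{counter} are inspired by the example in \cite[Figure~4]{EJ}.

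\section{A model depending only on the configuration}\label{model}

Fix a flow $\Phi$ and a separator configuration $\Sp$. We call the components of $M\setminus\Sp$ \emph{bands}. The representative orbit $\Gamma$ of a standard region cuts it into two bands in the strip and annular cases, and into one band in the radial and toral cases. Such a band $B$ is \emph{periodic} if $\Gamma$ is periodic. Then it is an open annulus; otherwise it is an open disk. It is adjacent to one side of $\Gamma$, which we call its \emph{bottom}. If it is adjacent to both, we choose one.

If $U$ is a box, then $U\cap\Sp$ is a union of horizontal segments. The components $(-1,1)\times(c_1,c_2)$ of $U\setminus\Sp$ are the \emph{gaps} of $U$. The segments at heights $c_1$ and $c_2$, when they lie in $U$, are the \emph{sides} of the gap. They are contained in $\Sp$.

Give $M$ a smooth Riemannian metric. We use the classical theorem on free boundary arcs, which follows from Carath\'eodory's theorem \cite[Chapter~2]{Po} and the reflection principle. It says that a conformal map of $B$ onto a round disk or annulus extends to the sides of each gap contained in $B$, and maps the gap with its sides homeomorphically onto a relatively open subset of the closed disk or annulus. The bottom is a union of sides. It corresponds to an open arc of the boundary circle or, in the periodic case, to a whole boundary circle. Sides which are not part of the bottom correspond to open arcs disjoint from it.

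After normalizing, we obtain $b\in\{1,\infty\}$ and a conformal map
\[
f=f_B:H=\R\times(0,b)\longrightarrow B
\]
with the following properties, where $(t,y)$ are the coordinates in $H$.
\begin{itemize}
\item If $B$ is not periodic, then $f$ is a homeomorphism, and we put $\ell=\infty$. If $B$ is periodic, then $f$ is a universal covering with deck translation $(t,y)\mapsto(t+\ell,y)$.
\item The map $f$ extends continuously to $\R\times\{0\}$, where it runs along the bottom in the direction of the flow.
\item The other sides occur only if $b=1$, and they lift to open intervals of $\R\times\{1\}$. We call the union of these intervals the \emph{top}.
\end{itemize}
Let $\hat H$ be the union of $\R\times[0,b)$ and the top. Then $f$ is continuous on $\hat H$, and each gap with its sides lifts homeomorphically onto an open subset of $\hat H$.

We now define the model. If $B$ is periodic, put $m(t)=1$. Otherwise choose an even continuous function $m(t)>|t|$, strictly increasing on $[0,\infty)$, and so large that
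\begin{equation}\label{hug}
\diam f\bigl(\{t\}\times[0,|t|/m(t)]\bigr)\to0\quad\text{as }|t|\to\infty .
\end{equation}
Put $v(t,y)=m(t)\,y/(1-y/b)$, with $y/\infty=0$. The \emph{model leaves} of $B$ are the images under $f$ of the level curves of $v$ in $H$, oriented by increasing $t$. The choices of $f$ and $m$ involve only the configuration. We make them once for all flows having the configuration $\Sp$.

The flow $\Phi$ gives other coordinates. By the description of standard regions there is a homeomorphism
\[
(s,u):\R\times[0,b)\to\R\times[0,1)
\]
such that the level curves of $u$ are the lifted orbits and $s$ increases in the direction of the flow. In the periodic case we require that the deck translation preserve $u$ and add $\ell$ to $s$.

In a lifted gap, $u$ is constant on horizontal segments. Being an open map, it has no local extrema, so it is strictly monotone on vertical segments. In particular, an orbit crosses a gap at most once.

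\begin{proposition}\label{key}
The function $u$ extends continuously to $\hat H$ by setting $u=1$ on the top.
\end{proposition}

\begin{proof}
Let $L$ be a vertical segment of a gap, going from a point $q$ of the gap to a point $p$ of a side which lifts to the top, with $p$ excluded. Along the lift of $L$, the function $u$ goes monotonically from a value $c_0$ to a limit $c\ne c_0$. It suffices to show that $c=1$.

Assume $c<1$. In the periodic case the sets $\{u\le c'\}$, $c'<1$, are compact modulo the deck translation and cannot approach the top. Hence $B$ is not periodic and $|s|\to\infty$ along $L$, say $s\to+\infty$. It follows that $p\in\omega(\Gamma)\subset\Sep$. So all orbits of $B\cup\Gamma$ accumulate at $p$ in positive time.

Take $s_0<\inf_L s$. Let $T\subset B\cup\Gamma$ be the arc on which $s=s_0$ and $u$ ranges from $c_0$ to $c$, and let $T'$ be the arc of $\varphi(q)$ from $T$ to $q$. The orbit $\varphi(q)$ crosses our gap only once. Therefore it meets the vertical line through $p$, on the other side of $p$, at points arbitrarily close to $p$. Choose such a point $q^*$ so that the vertical segment $[p,q^*]$ misses $T\cup T'$, and put $\Sigma=L\cup[p,q^*]$.

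Let $x\in T\setminus T'$. The positive semi-orbit of $x$ meets $\Sigma$, because it accumulates at $p$. It starts outside $\Sigma$, avoids $q$, $p$ and $q^*$, and crosses $\Sigma$ horizontally. Hence its first point on $\Sigma$ depends continuously on $x$. This point lies in $L$ when $x$ is close to $T'$. By connectedness it always lies in $L$. This is absurd for the point $x$ with $u=c$, since $u$ does not take the value $c$ on $L$.
\end{proof}

A \emph{rung} is an arc $\sigma\subset\hat H$ which $u$ maps homeomorphically onto $[0,1]$. By Proposition~\ref{key} and monotonicity, the closed vertical segments of a gap with two sides lift to rungs. Moreover, every point of the top is the endpoint of a rung whose final part is a vertical segment of a gap.

In the coordinates $(s,u)$ a rung is a graph over the $u$-axis, so it divides $\R\times[0,b)$ into a \emph{past} and a \emph{future}. The sets $\{t<\min_\sigma t\}$ and $\{t>\max_\sigma t\}$ are connected and miss $\sigma$. Looking at their points on the bottom, we see that
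\begin{equation}\label{past}
\begin{aligned}
&\{t<\textstyle\min_\sigma t\}\ \text{ lies in the past of }\sigma,\\
&\{t>\textstyle\max_\sigma t\}\ \text{ lies in the future of }\sigma.
\end{aligned}
\end{equation}

We shall also use the length-area method. Given $p\in M$ and a neighbourhood $V$ of $p$, a \emph{cut-off} for $(p,V)$ is a smooth function $\chi:M\to[0,1]$ which is supported in $V$, equals $1$ near $p$, and has Dirichlet integral $\int|\nabla\chi|^2<1/100$. One is obtained by smoothing a truncated logarithm in isothermal coordinates. Dirichlet integrals are conformally invariant. The Cauchy-Schwarz inequality gives:
\begin{itemize}
\item[(LA)] If a smooth function has Dirichlet integral at most $e$ on an open rectangle with sides $w$ and $w'$, then its variation is at most $\sqrt{ew'/w}$ on some segment crossing the rectangle parallel to the side $w'$.
\end{itemize}

The next result holds for every flow.

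\begin{proposition}\label{normal}
There is a homeomorphism $g$ of $M\setminus W(\Phi)$ which fixes $\Sp\setminus W(\Phi)$ pointwise, maps each band onto itself preserving its ends, and takes the orbit $f(\{u=c\})$ onto the model leaf $f(\{v=c/(1-c)\})$, preserving directions, for every band and every $c\in(0,1)$.
\end{proposition}

\begin{proof}
In the first two steps we work in one band and replace $t$ by a function $\tau$ which increases along orbits.

\emph{Step 1: a nondecreasing function.} Regard $t$ as a function of $(s,u)$ and put
\[
t^+(s,u)=\sup_{s'\le s}t(s',u),\qquad t^-(s,u)=\inf_{s'\ge s}t(s',u).
\]
In the periodic case let $\tau_0=t^+$; here the supremum can be taken over one period. Otherwise let
\[
\tau_0(s,u)=
\begin{cases}
\max\{t(s',u):0\le s'\le s\},& s\ge0,\\
\min\{t(s',u):s\le s'\le0\},& s\le0.
\end{cases}
\]
In both cases $\tau_0$ is continuous on $\R\times[0,b)$, nondecreasing in $s$, and equal to $t$ on the bottom. Also $t^-\le\tau_0\le t^+$. By \eqref{past},
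\begin{equation}\label{rung}
\tau_0(z)\in t(\sigma)\quad\text{for every rung $\sigma$ and every }z\in\sigma\cap H.
\end{equation}

We claim that $\tau_0(z)\to a$ when $z$ tends to a point $(a,1)$ of the top. Take a rung $\sigma$ which ends at $(a,1)$ with a vertical segment of a gap. Given $\epsilon>0$, choose $y_0<1$ such that $|t-a|<\epsilon$ on $\sigma\cap\{y>y_0\}$. The set $\{t\ge a+\epsilon,\ y_0<y<1\}$ is connected and misses $\sigma$, so by \eqref{past} it lies in the future of $\sigma$. Hence the points of $\sigma$ and of its past with $t\ge a+\epsilon$ lie in the compact set $[a,\max_\sigma t]\times[0,y_0]$. On this set $u\le c^*$ for some $c^*<1$.

If $z$ is close enough to $(a,1)$, then $u(z)>c^*$, and $z$ is joined to $\sigma$ by a horizontal segment of the gap on which $|t-a|<\epsilon$. Therefore $t^+(z)\le a+\epsilon$. Symmetrically, $t^-(z)\ge a-\epsilon$ for $z$ close enough to $(a,1)$. This proves the claim.

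\emph{Step 2: an increasing function.} Put
\[
\lambda_+=\sup_\sigma\min_\sigma t,\qquad \lambda_-=\inf_\sigma\max_\sigma t,
\]
where $\sigma$ ranges over all rungs. We construct a continuous function $\tau:\hat H\to\R$, commuting with the deck translation if there is one, such that:
\begin{itemize}
\item[(i)] $\tau=t$ on the bottom and on the top;
\item[(ii)] $\tau$ is strictly increasing and onto $\R$ on each lifted orbit;
\item[(iii)] $|\tau-\tau_0|\le1$ at the points of $H$ where $\lambda_-+1\le t\le\lambda_+-1$.
\end{itemize}
In the periodic case $s-\tau_0$ is periodic. So there is a continuous function $\theta:(0,1)\to(0,1)$ with $\theta(u)|s-\tau_0|\le u(1-u)$, and we take $\tau=\tau_0+\theta(u)(s-\tau_0)$ on $H$.

In the non-periodic case we take
\[
\tau=\tau_0+u(1-u)\arctan s+\max\{0,s-\mu_+(u)\}-\max\{0,\mu_-(u)-s\},
\]
with $\mu_\pm$ chosen as follows. If $\lambda_+=+\infty$, put $\mu_+\equiv+\infty$. Then $\tau_0$ is already unbounded above on each orbit, by \eqref{rung}.

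If $\lambda_+<+\infty$, choose compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $\hat H$. If rungs exist, we require that $K_1$ contain a rung $\sigma_0$ with $\min_{\sigma_0}t>\lambda_+-1$. The function $s$ is bounded on $K_j\cap\{u\le c\}$ for each $c<1$. Hence there is a continuous $\mu_+:(0,1)\to\R$ such that, for every $j$,
\[
s\le\mu_+(u)\quad\text{at the points of $K_j\cap H$ where }\min\{u,1-u\}\le1/j .
\]
The term $\max\{0,s-\mu_+(u)\}$ then vanishes near the bottom and the top. It vanishes in the past of $\sigma_0$, hence on $\{t\le\lambda_+-1\}$, and it tends to $+\infty$ along each orbit. Define $\mu_-$ symmetrically. Properties (i)--(iii) and the continuity of $\tau$ now follow from Step~1 and Proposition~\ref{key}.

For $z\in H$, let $\kappa(z)$ be the point of $H$ where
\[
t=\tau(z),\qquad v=\frac{u(z)}{1-u(z)}.
\]
Then $\kappa$ is a continuous bijection of $H$ which commutes with the deck translation. By (i), it extends continuously to $\hat H$ as the identity on the bottom and the top. Define $g$ on each band by $g\circ f=f\circ\kappa$, and let $g$ be the identity on $\Sp\setminus W(\Phi)$. By invariance of domain, it only remains to prove that $g$ is continuous at each flat point $p\in\Sp$.

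\emph{Step 3: continuity.} Take a box centred at $p$, and points $x_n\to p$ lying in gaps $G_n$ of this box. If all the $G_n$ coincide, then $g(x_n)\to p$ by the continuity of $\kappa$ and $f$ on $\hat H$. Passing to subsequences, we may thus assume that the $G_n$ are pairwise distinct. They may lie in different bands. Their heights tend to zero, so for large $n$ they have two sides, and their vertical segments through $x_n$ converge to $p$.

Fix $0<r<1$, let $V=(-r,r)^2$, and take a cut-off $\chi$ for $(p,V)$. Let $n$ be large, and work in the strip $H=\R\times(0,1)$ of the band containing $G_n$. Let $P\subset H$ be a lift of $G_n\cap\Cl V$ and let $z\in P$ be the lift of $x_n$. The set $P$ is bounded in $H$ by two rungs $\sigma^-$ and $\sigma^+$, with $z$ in the future of the first and in the past of the second. The vertical segment through $x_n$ lifts to a rung $\sigma\ni z$.

Let $\tilde\chi$ be equal to $\chi\circ f$ on $P$ and to $0$ on $H\setminus P$. This function is smooth, and its Dirichlet integral is less than $1/100$ because $f$ is injective on $P$. It equals $0$ on $\sigma^\pm$ and, since $n$ is large, $1$ on $\sigma$. We claim that
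\begin{equation}\label{thin}
[a-2,a+2]\times(0,1)\subset P\setminus(\sigma^-\cup\sigma^+)\quad\text{for every }a\in t(\sigma).
\end{equation}
By (LA) there are $a_1\in(a-4,a-3)$, $a_2\in(a+3,a+4)$ and $y_1\in(0,1)$ such that the total variation of $\tilde\chi$ on the connected set
\[
Y=\bigl(\{a_1,a_2\}\times(0,1)\bigr)\cup\bigl([a_1,a_2]\times\{y_1\}\bigr)
\]
is at most $(2+\sqrt8)/10<1$. A rung which enters $(a_1,a_2)\times(0,1)$ must meet $Y$, since it joins the bottom to the top. In particular $\sigma$ meets $Y$, so $\tilde\chi>0$ on $Y$. Hence $\sigma^-$ and $\sigma^+$ miss $Y$, and therefore they miss $(a_1,a_2)\times(0,1)$. This rectangle meets $P$, so it is contained in $P$, and \eqref{thin} follows.

Apply \eqref{thin} with $a=t(z)$. By \eqref{past}, the rung $\sigma^+$ lies to the right of the rectangle in \eqref{thin} and $\sigma^-$ lies to its left. Thus $\lambda_-+2\le t(z)\le\lambda_+-2$, and (iii) gives $|\tau(z)-\tau_0(z)|\le1$. By \eqref{rung} we may also apply \eqref{thin} with $a=\tau_0(z)$. We obtain $\kappa(z)\in P$, so $g(x_n)\in\Cl V$. As $r$ was arbitrary, $g(x_n)\to p$.
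\end{proof}

\begin{remark}
Proposition~\ref{normal} shows that, for arbitrary flows, equivalence of the separator configurations implies equivalence of the restrictions to the sets of regular points. The only obstruction is continuity at the singular set.
\end{remark}

\section{How to cross the singular set, and prove Theorems~\ref{main}(a) and~\ref{two}}

We begin with an elementary observation. Let $D$ be an open round disk with closure in a chart, and assume $\Sp\not\subset D$. Since $M\setminus D$ is connected,
\begin{equation}\label{fill}
\text{every compact $K\subset M\setminus\Sp$ with $\Bd K\subset D$ is contained in $D$.}
\end{equation}

An arc of a representative orbit can be pushed to a nearby orbit. Hence every traced continuum is a limit of arcs in $M\setminus\Sp$. The following converse shows that the hypothesis of Theorem~\ref{main}(a) is a property of the configuration alone.

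\begin{proposition}\label{arcs}
If a nondegenerate continuum $C\subset\Sing(\Phi)$ is the limit of arcs $E_n\subset M\setminus\Sp$, then $\Phi$ traces some subcontinuum of $C$.
\end{proposition}

\begin{proof}
Assume the contrary. Choose a Euclidean coordinate $z$ centred at a point of $C$, with $C\not\subset\{|z|\le9\}$, and put $Q=\{1\le|z|\le9\}$. We pass to subarcs and to a subsequence, and replace $C$ by the new limit. We may then assume that the $E_n$ are pairwise disjoint arcs in $Q$, that each joins the two boundary circles and meets them only at its endpoints, and that their inner endpoints move monotonically along an arc of $\{|z|=1\}$.

Let $R_n\subset Q$ be the closed disk between $E_n$ and $E_{n+1}$ which meets no other $E_j$. These disks have disjoint interiors, so the radius of the largest round disk in $R_n$ tends to $0$. Consequently, every limit in $\Inte Q$ of points $x_i\in R_{n_i}$, $n_i\to\infty$, belongs to $C$. Put $R^k=\bigcup_{n\ge k}R_n$. It follows that
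\[
\Bd R^k\cap\Inte Q\subset E_k\cup C.
\]
Since no subcontinuum of $C$ is traced, it also follows that for some $k$ all arcs of fine orbits in $R^k\cap\{2\le|z|\le8\}$ have Euclidean diameter less than $1/2$.

Let $n>k$, and let $x\in E_n$ satisfy $3\le|x|\le7$. Each of the two half-orbits of $x$ either meets $E_k$ or is \emph{trapped}, in the sense that it stays within distance $1/2$ of $x$. The flow coordinates show that the semi-orbits with both endpoints in $E_k$ lie in a compact subset of a band. For large $n$, the arc $E_n$ misses this subset. Then at least one half-orbit of $x$ is trapped.

Apply this to three points of $E_n$ with $|x|=3,5,7$. They lie in the same band. If the band is not periodic, two of them are trapped in the same time direction. They then have different limit sets, which is impossible. If the band is periodic, we obtain two of its closed orbits lying in disjoint round disks inside $\{|z|<8\}$. They bound a compact annulus in the band, and by \eqref{fill} this annulus lies in $\{|z|<8\}$. So one orbit surrounds the other, again a contradiction.
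\end{proof}

\begin{proposition}\label{extend}
Let $\Phi_1$ and $\Phi_2$ have the same separator configuration $\Sp$. Assume that no nondegenerate continuum contained in $W(\Phi_1)$ or in $W(\Phi_2)$ is a limit of arcs in $M\setminus\Sp$. Then there is an equivalence between $\Phi_1$ and $\Phi_2$ which fixes $\Sp$ pointwise.
\end{proposition}

\begin{proof}
Let $g_1$ and $g_2$ be given by Proposition~\ref{normal} for the two flows and the same model. Put $W=W(\Phi_1)\cup W(\Phi_2)$. Then $h=g_2^{-1}\circ g_1$ is a homeomorphism of $M\setminus W$ which fixes $\Sp\setminus W$, preserves the bands and their ends, and takes oriented orbits of $\Phi_1$ onto oriented orbits of $\Phi_2$. Extend it by the identity on $W$. By invariance of domain, it suffices to prove that $d(x,h(x))\to0$ when $x\in M\setminus\Sp$ tends to a point $p\in W$.

Let $W^\delta$ be the open $\delta$-neighbourhood of $W\cup\{\infty\}$ in $M_\infty$. Given $\epsilon>0$, there is $\delta>0$ such that all connected open subsets of $(M\setminus\Sp)\cap W^\delta$ have diameter at most $\epsilon$. Otherwise some arcs in $M\setminus\Sp$ would converge to a nondegenerate continuum in $W\cup\{\infty\}$. Take small subarcs near a point of this continuum other than $\infty$, chosen outside $W(\Phi_1)$ if possible. A subsequence of them converges to a nondegenerate continuum in $W(\Phi_2)$ or in $W(\Phi_1)$, against the hypothesis.

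Since $h$ is a homeomorphism of $M\setminus W$, there is $\delta'\in(0,\delta)$ such that $h$ maps $W^{\delta'}\cap M$ into $W^\delta$. Let $x$ belong to a band $B$ and to a disk around $p$ contained in $W^{\delta'}$. Let $V$ be the component of $B\cap W^{\delta'}$ containing $x$. Both $V$ and $h(V)$ have diameter at most $\epsilon$. Join $x$ to $p$ inside the disk and stop at the first point of $\Sp$. This gives a path in $V$ tending to an end $e$ of $B$.

If $V$ contains a neighbourhood of $e$ in $B$, then so does $h(V)$, and these two sets meet. Otherwise every connected neighbourhood of $e$ in $B$ contains a point of $\Bd V$. Such points are at distance exactly $\delta'$ from $W\cup\{\infty\}$, so they accumulate at a point $q\in\Sp\setminus W$. Then $q=h(q)$ belongs to $\Cl V\cap\Cl h(V)$. In both cases $d(x,h(x))\le2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}(a) and~\ref{two}]
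An equivalence of flows takes separator configurations to separator configurations. Conversely, if two flows have equivalent configurations, we can conjugate one of them by a homeomorphism and assume that they have the same configuration $\Sp$. In particular they have the same singular points.

For Theorem~\ref{two}, Proposition~\ref{arcs} applied to each flow gives the hypothesis of Proposition~\ref{extend}. For Theorem~\ref{main}(a), Proposition~\ref{arcs} applied to $\Phi$ shows that no nondegenerate continuum of singular points is a limit of arcs in $M\setminus\Sp$. Non-flat points of either flow are singular, so Proposition~\ref{extend} applies again.
\end{proof}

\section{Why a traced continuum always produces counterexamples}\label{counter}

To prove Theorem~\ref{main}(b) it is not enough to add zigzags to $\Phi$, because $\Phi$ may already have zigzags of every kind. We first replace $\Phi$ by the model, which has none, and then add zigzags in a controlled way. The next result ensures that these operations preserve the configuration.

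\begin{proposition}\label{transplant}
Let $g$ be a homeomorphism of $N=M\setminus\Sing(\Phi)$ which fixes $\Sp\cap N$ pointwise and maps each band onto itself. Assume that, for each non-periodic band with representative orbit $\Gamma$ and each $c\in(0,1)$,
\begin{itemize}
\item[(L)] the images under $g$ of the orbit $f(\{u=c\})$ and of the closed strip $f(\{u\le c\})$ have $\omega(\Gamma)$ as forward limit set and $\alpha(\Gamma)$ as backward limit set.
\end{itemize}
Then there is a flow $\Psi$ on $M$, with the same separator configuration $\Sp$, whose oriented regular orbits are the images under $g$ of those of $\Phi$.
\end{proposition}

\begin{proof}
Transport $\Phi$ by $g$ to a flow $\Theta$ on $N$. We slow it down in the usual way. Let $\delta(x)$ be the distance from $x$ to $M_\infty\setminus N$. Choose a continuous $r:N\to(0,\infty)$ such that $d(\Theta_s(x),x)\le\delta(x)/2$ for $|s|\le r(x)$. Then choose a continuous $\rho:N\to[1,\infty)$ with $\rho(\Theta_s(x))\ge1/r(x)$ for all such $x$ and $s$. With the new time $\int\rho\,ds$, each point $x$ moves at most $\delta(x)/2$ in unit time. So the new flow extends to a flow $\Psi$ on $M$ fixing $M\setminus N$.

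Singular points are separators for both flows, and $g$ matches their annular regions. It remains to consider non-periodic regular orbits. By (L), each of them has the same limit sets as its image.

Let $\Omega$ be a standard region of $\Phi$. If it is a strip, then (L), applied to its two bands, shows that all $\Psi$-orbits in $\Omega$ are fine. If it is radial, then $g$ maps it onto itself and fixes $\Gamma$, so $g$ preserves each of its two ends. Hence $\alpha(\Omega)$ and $\omega(\Omega)$ are the same for both flows, and again all $\Psi$-orbits in $\Omega$ are fine.

Suppose now that a non-periodic orbit $\Gamma_0\subset\Sep$ is fine for $\Psi$, and let $\Omega'$ be its standard region for $\Psi$. By the previous paragraph, every standard region of $\Phi$ meeting $\Omega'$ is contained in $\Omega'$. If $\Omega'$ is radial, put $S=\Omega'$. If it is a strip, then each component of $\Omega'\setminus\Gamma_0$ contains either a separator of $\Phi$ or a whole standard region of $\Phi$. In both cases it contains an orbit of $\Sp$. Let $S$ be the closed strip between two such orbits, one on each side of $\Gamma_0$.

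The set $S$ is a union of bands and orbits of $\Sp$, so $g(S)=S$. As $g$ fixes $\Gamma_0$, it preserves each of the two ends of $S$. Thus $S$ is a closed strip or a radial region for $\Phi$ too, with the same sets $\alpha(S)$ and $\omega(S)$, and these are the limit sets of all its orbits. Then $\Gamma_0$ is fine for $\Phi$, a contradiction.
\end{proof}

The restriction to $N$ of the homeomorphism in Proposition~\ref{normal} satisfies (L). Indeed, on $\{v\le c\}$ we have $y\le c/m(t)$, so $d(f(t,y),f(t,0))\to0$ as $|t|\to\infty$, uniformly on this set, by \eqref{hug}. We obtain the \emph{model flow} $\Phi^0$. It has the configuration $\Sp$, and its orbits in the bands are the model leaves.

\begin{definition}
Let $\mathcal{T}$ be a separator configuration of a flow and let $p$ be a singular point. The flow is \emph{straight at $p$ relative to $\mathcal{T}$} if, for each neighbourhood $V$ of $p$, every $x\in M\setminus\mathcal{T}$ close enough to $p$ satisfies one of the following conditions:
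\begin{itemize}
\item[(i)] $\varphi(x)\subset V$;
\item[(ii)] there is a path $\gamma:[0,1)\to V\setminus\mathcal{T}$ starting at $x$, not contained in any compact subset of $M\setminus\mathcal{T}$, such that $\gamma^{-1}(\varphi(x))$ has at most three components.
\end{itemize}
We denote by $Z(\Psi)$ the closure of the set of singular points at which the flow $\Psi$ is straight relative to none of its separator configurations.
\end{definition}

An equivalence between two flows $\Psi$ and $\Psi'$ maps $Z(\Psi)$ onto $Z(\Psi')$.

\begin{proposition}\label{straight}
The model flow is straight relative to $\Sp$ at every singular point.
\end{proposition}

\begin{proof}
We may assume that there are bands. Given a singular point $p$ and a neighbourhood $V$, take a disk $D\subset V$ around $p$ as in \eqref{fill}, and a cut-off $\chi$ for $(p,D)$. Let $x=f(z)$ belong to a band $B$ and to a disk around $p$ on which $\chi=1$. Join $x$ to $p$ in this disk and stop at the first point of $\Sp$. The resulting path lifts to a path $E\subset H$ which starts at $z$ and leaves every compact subset of $H$. On $E$ we have $\chi\circ f=1$.

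Let $r$ be the Euclidean distance from $z$ to the boundary of $H$, and put $w=\min\{r,\ell\}$. Let $Q\subset H$ be the open square with centre $z$, side $2w$, and sides parallel to the axes. The map $f$ is at most two-to-one on $Q$, so the Dirichlet integral of $\chi\circ f$ on $Q$ is less than $1/50$. Apply (LA) to the left, right, upper and lower halves of $Q$. We get two vertical and two horizontal segments crossing $Q$, which enclose a closed rectangle $Q_0$ around $z$. The total variation of $\chi\circ f$ on them is at most $4/5$.

Their union is connected and meets $E$. Hence $\chi\circ f>0$ on it, and $f$ maps it into $D$. Since $f$ is open, $\Bd f(Q_0)\subset f(\Bd Q_0)\subset D$. By \eqref{fill}, $f(Q_0)\subset D$.

If $w=\ell$, then the two horizontal segments cover closed orbits lying in $D$. By \eqref{fill}, the annulus between these orbits lies in $D$, so (i) holds.

If $w=r$, then the vertical segments reach the boundary of $H$. Go horizontally from $z$ to one of them, and follow it to the boundary. Let $\gamma$ be the image of this path under $f$. It lies in $D\cap B$ and in no compact subset of $B$. The function $v$ is strictly monotone on vertical segments. On a horizontal segment it is constant in the periodic case, and takes each value at most twice otherwise. Thus (ii) holds.
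\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
By hypothesis, some nondegenerate continuum of singular points is a limit of arcs in $M\setminus\Sp$. By Proposition~\ref{arcs}, the model flow $\Phi^0$ traces a continuum $C$ of singular points. The tracing arcs can be taken in $M\setminus\Sp$. From now on, flow coordinates refer to $\Phi^0$.

Choose a Cantor set $P\subset C$. It is nowhere dense in $C$, since every nonempty open subset of $C$ contains a nondegenerate continuum. For each nonempty closed set $F\subset P$ we shall construct a flow $\Psi_F$ with the configuration $\Sp$, such that $F$ is the union of the one-point components of $Z(\Psi_F)$.

Choose distinct points $c_j\in C\setminus P$ whose set of accumulation points is $F$. Choose open disks $O_j\ni c_j$ with diameters tending to $0$, whose closures are pairwise disjoint and miss $F$. Passing to subarcs and subsequences of the tracing arcs, we find for each $j$ pairwise disjoint orbit arcs $J_{j,n}\subset O_j\setminus\Sp$ which converge, as $n\to\infty$, to a nondegenerate continuum $C_j\subset C\cap O_j$. We may assume that their endpoints converge to points $e_j$ and $e_j'$. Choose non-endpoints $x_{j,n}\in J_{j,n}$ so that every point of $C_j$ is an accumulation point of $(x_{j,n})_n$.

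Write $J_{j,n}=[s_1,s_2]\times\{u_0\}$ in flow coordinates. Take two rectangles $D_{j,n}$ and $D'_{j,n}$ in its band, of the form $[s_1,s_2]\times I$ with disjoint closed intervals $I$ close to $u_0$. No orbit meets both. We take them so close to $J_{j,n}$ that they lie in $O_j$, that all the rectangles are pairwise disjoint, and that each vertical segment of either of them is within distance $1/(j+n)$ of the corresponding point of $J_{j,n}$. The family of all rectangles is locally finite in $N$, and it accumulates exactly on the closed set
\[
Z_F=F\cup\bigcup_jC_j .
\]

In each rectangle choose $s_1'$ and $s_2'$ with $s_1<s_1'<s(x_{j,n})<s_2'<s_2$. Take them so close to $s_1$ and $s_2$ that the two \emph{walls} $\{s_1'\}\times I$ and $\{s_2'\}\times I$ converge to $e_j$ and $e_j'$ as $n\to\infty$. Draw a zigzag arc through the interior of the rectangle, with the same endpoints as its middle horizontal segment, which meets $[s_1',s_2']\times I$ exactly in seven horizontal segments from wall to wall. By the Schoenflies theorem, some homeomorphism of the rectangle fixes its boundary pointwise and takes the middle segment onto the zigzag. The \emph{centre} of the rectangle will be the point of the fourth of the seven segments where $s=s(x_{j,n})$.

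Let $g$ be the homeomorphism of $N$ given by these maps on the rectangles and by the identity elsewhere. A horizontal segment of a rectangle and its image both meet every vertical segment of the rectangle. Hence they are at Hausdorff distance at most $2/(j+n)$. Together with local finiteness, this shows that $g$ does not change the limit sets of orbits or closed strips. So (L) holds for $\Phi^0$, and Proposition~\ref{transplant} gives a flow $\Psi_F$ with the configuration $\Sp$. We claim that $Z(\Psi_F)=Z_F$.

A singular point outside $Z_F$ has a neighbourhood which misses all the rectangles. The orbits of $\Psi_F$ and $\Phi^0$ have the same intersections with this neighbourhood. By Proposition~\ref{straight}, $\Psi_F$ is straight at that point relative to $\Sp$. Hence $Z(\Psi_F)\subset Z_F$.

Conversely, let $p\in C_j\setminus\{e_j,e_j'\}$, and let $\mathcal{T}$ be any separator configuration of $\Psi_F$. Take a neighbourhood $V$ of $p$ whose closure misses $e_j$ and $e_j'$, and a subsequence along which $x_{j,n}\to p$. The configuration $\mathcal{T}$ contains only one orbit of each standard region, so it misses one of $D_{j,n}$ and $D'_{j,n}$. Call that rectangle $D$ and its centre $x$. Then $x\to p$ along the subsequence, and for large $n$ the walls of $D$ miss $V$.

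The orbit $\varphi(x)$ meets $D$ exactly in the zigzag. It meets the walls, so it is not contained in $V$. Now let $\gamma$ be a path in $V\setminus\mathcal{T}$ which starts at $x$ and lies in no compact subset of $M\setminus\mathcal{T}$. It must leave $D$. As it avoids the walls, it first reaches $\Bd D$ on a horizontal edge, at a point not in $\varphi(x)$. Before doing so it meets at least four of the seven disjoint segments. Therefore $\gamma^{-1}(\varphi(x))$ has at least four components, and $\Psi_F$ is not straight at $p$ relative to $\mathcal{T}$. Such points $p$ are dense in $Z_F$, which proves the claim.

Each $C_j$ is open and closed in $Z_F$, and $F$ is totally disconnected. So $F$ is the union of the one-point components of $Z(\Psi_F)$. Consequently, if $\Psi_F$ and $\Psi_{F'}$ are equivalent, then $F$ and $F'$ are homeomorphic. The Cantor set has $2^{\aleph_0}$ pairwise non-homeomorphic closed subsets \cite{Re}, and the proof is complete.
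\end{proof}

\begin{remark}
Theorem~\ref{main} concerns continuous flows. We do not claim that the flows $\Psi_F$ can be chosen smooth when $\Phi$ is smooth, and we do not classify the flows which share a configuration in case (b).
\end{remark}

\end{document}
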